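\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dop}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\let\geq\geqslant
\let\leq\leqslant

\title{Smallest Keyholes and Diophantine Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A keyhole for a plane figure $G$ is a convex set that contains a translate of
every rotated copy of~$G$. The smallest enclosing disk of $G$ is known to be a
keyhole of least perimeter. When does it also have least area? We show that the
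answer depends on the arithmetic of the points where $G$ touches the circle.
For a polygon, the disk is a strict local minimizer if these points surround the
center and have Diophantine exponent less than one. It is not a local minimizer
if the exponent exceeds one, or if they do not surround the center. For a random
$m$-gon inscribed in a circle, the disk is the unique smallest keyhole with
probability $1-e^{-\Omega(m)}$, yet the polygons for which it is a smallest
keyhole form a nowhere dense set. Hence no real RAM algorithm computes the area of a
smallest keyhole, even for polygons with a fixed large number of vertices. We also show
that this area is $\pi(1-(1+o(1))/m^3)$ for the regular $m$-gon of circumradius
one, and that the small divisors behind these results disappear in dimension
three and higher.
\end{abstract}

\section{Introduction}

Let $G$ be an \emph{oval}, that is, a compact convex set in the plane. Following
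Ahn, Bae, Cheong, Gudmundsson, Tokuyama and Vigneron~\cite{ahn}, we call an oval
$K$ a \emph{keyhole} for $G$ if it contains a translate of every rotated copy
of~$G$. By a theorem of Janzer~\cite{janzer}, $G$ can then be turned
continuously inside~$K$. We write $A(G)$ for the least area of a keyhole for~$G$.

When $G$ is a segment, finding $A(G)$ is Kakeya's needle problem for convex
sets~\cite{kakeya}. P\'al~\cite{pal} proved that an equilateral triangle is
optimal. Ahn et al.~\cite{ahn} extended this in two directions. For area, they
showed that every family of segments has a triangle as a smallest convex
translation cover, and they computed it in $O(n\log n)$ time for $n$ segments.
For perimeter, they solved the keyhole problem for all ovals: the smallest
enclosing disk is always optimal. Bezdek and Connelly~\cite{bc} had proved this
for the equilateral triangle. Ahn et al.\ left the area problem for general
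ovals open and remarked that it appears much harder. Later work has treated the
largest figure that has a given keyhole~\cite{reverse,inverse}, and covers under
discrete groups of rotations~\cite{jung}.

The disk does not always have least area. It loses for the segment, and also for
the equilateral triangle of side one, which turns inside a unit square while its
circumdisk has area $\pi/3$. One might expect that it wins for all figures that
are round enough and touch it in enough places, or else that it loses for all
polygons. Both guesses are wrong. Let $D$ be the unit disk centered at the origin.

\begin{theorem}\label{thm:cantor}
Let $\mathcal D_m\subset(\partial D)^m$ be the set of $m$-tuples whose convex hull
has $D$ as a smallest-area keyhole. For every $m$, the set $\mathcal D_m$ is closed
and nowhere dense. However, if the $m$ points are independent and uniform, then with
probability at least $1-Ce^{-cm}$ the disk $D$ is the unique smallest-area keyhole,
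up to translation. Here $c,C>0$ are absolute constants.
\end{theorem}

This explains the difficulty of the area problem in a strong sense. A keyhole of
least perimeter for a polygon can be found in linear time~\cite{ahn,megiddo}.
For a \emph{finite} family of polygons, the least area of a convex translation
cover is a semialgebraic function of the vertices, and so it can be computed in
principle. For keyholes this is impossible. By a real RAM we mean a machine with
exact arithmetic, roots, comparisons, the floor function and finitely many real
constants.

\begin{theorem}\label{thm:ram}
For every sufficiently large fixed $m$, no real RAM algorithm computes $A(G)$
for all $m$-gons $G$ inscribed in~$D$, or decides for all of them whether $D$ is a
smallest-area keyhole.
\end{theorem}

Both theorems come from a criterion that applies to all polygons. Identify the plane
with~$\mathbb C$. For a finite set $S\subset\partial D$ and an integer $q\geq1$, put
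\[
\delta_q(S)=\max_{s,s'\in S}|s^q-s'^{\,q}|,\qquad
\omega(S)=\sup\{\tau \mid \delta_q(S)\leq q^{-\tau}\text{ for infinitely many }q\}.
\]
Thus $\delta_q(S)=0$ if $S$ lies in the vertex set of a regular $q$-gon, and
$\omega(S)$ is the usual exponent of simultaneous approximation of the
angles between the points of~$S$, measured in full turns. We say that $D$ is
\emph{locally optimal} for $G$ if every keyhole sufficiently close to $D$ in the
Hausdorff metric has area at least~$\pi$. It is \emph{strictly} locally optimal if,
among those keyholes, only translates of $D$ have area~$\pi$.

\begin{theorem}\label{thm:local}
Let $G$ be a convex polygon with smallest enclosing disk $D$, and let
$S=G\cap\partial D$.
\begin{enumerate}
\item[(a)] If the origin is not in the interior of $\conv S$, or if $\omega(S)>1$,
then $D$ is not locally optimal for~$G$.
\item[(b)] If the origin is in the interior of $\conv S$ and $\omega(S)<1$, then $D$
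is strictly locally optimal for~$G$.
\end{enumerate}
\end{theorem}

For example, the circumdisk is strictly locally optimal for almost every acute
triangle, since almost every triple has $\omega=1/2$. The exceptional acute
triangles form a residual set. By Jarn\'ik's theorem~\cite{jarnik}, their pairs of
angles form a set of Hausdorff dimension~$3/2$.

At the opposite extreme from a random polygon is the regular one. Its case $m=2$ is
P\'al's problem, and we solve it asymptotically.

\begin{theorem}\label{thm:regular}
If $G_m$ is the regular $m$-gon inscribed in $D$, then
$A(G_m)=\pi\bigl(1-(1+o(1))\,m^{-3}\bigr)$ as $m\to\infty$.
\end{theorem}

Finally, we show in Section~\ref{sec:space} that in $\R^n$, for $n\geq3$, no
Diophantine condition is needed. There the circumscribed ball is strictly locally
optimal for every non-regular simplex that has the center in its interior.

Our proofs use several known ideas. Averaging over the contact points with
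barycentric weights is the method of~\cite{bc,ahn}. The connection between rational
angles and Fourier series is classical in the theory of rotors, which are convex bodies
that turn inside a fixed polygon or polytope while touching all its
sides~\cite{goldberg,schneider}. Turning a regular polygon inside a trochoid is also
classical. Harmonic analysis of contact points was used by Kallus~\cite{kallus} to
prove a local extremal property of the ball in packing. The main new step here is to
control the nonlinear error by an interpolation inequality that uses only convexity,
and that loses exactly as much as the small divisors allow.

\section{Preliminaries}\label{sec:prelim}

We write $|K|$ for area and $\dop ab=\Re(a\bar b)$. Functions of $\theta$ are
$2\pi$-periodic, integrals and $L^p$-norms are taken over one period, and
$\hat h(\ell)=\frac1{2\pi}\int h(\theta)e^{-i\ell\theta}\,d\theta$. The letters
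$c_0$ and $C$ denote positive constants that may change from line to line. For a
Lipschitz function $h$ we put
\[
Y(h)=\int\bigl(|h|^{3/2}+|h'|^3\bigr).
\]

Let $K$ be an oval close to $D$, translated so that its centroid is the origin. Let
$\|\cdot\|_K$ be its gauge, and put
\[
p(\theta)=\|e^{i\theta}\|_K,\qquad f=p-1,\qquad
\eta=\|f\|_\infty+\|f'\|_\infty,\qquad Y=Y(f).
\]
Since $p$ is the support function of the polar body, $\mu=p''+p$ is a nonnegative
measure. In particular $f''\geq-2$. This gives $|f'|\leq 2\|f\|_\infty/t+t$ for all
$t>0$, so $\eta\to0$ as $K\to D$. We always assume $\eta\leq1/4$. Then, using
H\"older's inequality for the last estimate,
\begin{equation}\label{eq:Y}
Y\leq C\eta^{3/2},\qquad \int f^2\leq\eta^{1/2}Y,\qquad
\|f\|_{3/2}\,\bigl\||f|+|f'|\bigr\|_3\leq CY .
\end{equation}
The area of $K$ is $\frac12\int p^{-2}$, and the centroid condition reads
$\int p^{-3}e^{i\theta}=0$. As $p^{-2}\geq1-2f$ and $p^{-3}=1-3f+O(f^2)$, we obtain
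\begin{equation}\label{eq:area}
\pi-|K|\leq\int f,\qquad |\hat f(\pm1)|\leq CY .
\end{equation}

\begin{lemma}\label{lem:tangent}
Suppose that $f$ is differentiable at $\theta$, let $u=e^{i\theta}$, and assume
$u+c\in K$. Then
\[
f(\theta)+\dop cu\leq-f(\theta)\dop cu-f'(\theta)\dop c{iu}.
\]
\end{lemma}
\begin{proof}
The gauge is convex, and its gradient at $u$ is $p\,u+p'\,iu$. Hence
$1\geq\|u+c\|_K\geq p+p\dop cu+p'\dop c{iu}$.
\end{proof}

The next observation turns local statements into global ones for round figures.

\begin{lemma}\label{lem:near}
For every $\eps>0$ there is $\eps'>0$ such that every oval of area at most $\pi$ that
contains $(1-\eps')D$ is within Hausdorff distance $\eps$ of~$D$.
\end{lemma}
\begin{proof}
If $|x|=1+\eps$, then $\conv(D\cup\{x\})$ has area larger than $\pi$. This remains true
when $D$ is replaced by a slightly smaller concentric disk.
\end{proof}

\section{Keyholes smaller than the disk}

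In this section we prove Theorem~\ref{thm:local}(a). The competitors are bounded by
hypotrochoids.

\begin{lemma}\label{lem:trochoid}
Let $q\geq2$ be an integer and $0<\eps\leq q^{-2}$. The curve
$w(\theta)=e^{i\theta}+\eps e^{-iq\theta}$ bounds an oval $W$ with
$(1-\eps)D\subset W\subset(1+\eps)D$. The area of $W$ is $\pi(1-q\eps^2)$, and its
perimeter is at most $2\pi(1+q\eps)$.
\end{lemma}
\begin{proof}
We have $w'=ie^{i\theta}(1-q\eps e^{-i(q+1)\theta})$ and $q\eps<1$, so the curve is
regular and has turning number one. Moreover
\[
\Im(\overline{w'}w'')=1-q^3\eps^2+(q^2-q)\eps\cos(q+1)\theta
\geq(1-q^2\eps)(1+q\eps)\geq0 ,
\]
so it is convex. The remaining claims follow from $\bigl||w|-1\bigr|\leq\eps$,
from $|W|=\frac12\int\Im(\bar ww')$, and from $|w'|\leq1+q\eps$.
\end{proof}

We rotate a figure by $\theta$ and translate it by $\eps e^{-iq\theta}$. Its point
$\varrho e^{i\sigma}$ then goes to
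\begin{equation}\label{eq:place}
\eps e^{-iq\theta}+\varrho e^{i(\theta+\sigma)}
=\varrho\,w(\theta+\sigma)+\eps e^{-iq\theta}\bigl(1-\varrho e^{-iq\sigma}\bigr).
\end{equation}

\begin{lemma}\label{lem:resonant}
If $q\geq2$ and $\delta_q(S)\leq1/(4q)$, then the convex hull of $S$ and
$(1-2q^{-2})D$ has a keyhole of area at most $\pi(1-q^{-3}/5)$ within Hausdorff
distance $2q^{-2}$ of~$D$.
\end{lemma}
\begin{proof}
Assume $1\in S$, and take $\eps=q^{-2}$ and $t=1/(4q^3)$. By~\eqref{eq:place}, the points
of $S$ are placed in $W+tD$. The disk $(1-2\eps)D$ is placed in $(1-\eps)D\subset W$.
So $W+tD$ is a keyhole. By Steiner's formula, its area is at most
\[
\pi\bigl(1-q^{-3}+2(1+1/q)t+t^2\bigr)\leq\pi(1-q^{-3}/5).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(a)]
If $\omega(S)>1$, then Lemma~\ref{lem:resonant} applies for infinitely many $q$. For
large $q$, the vertices of $G$ outside $S$ lie in $(1-2q^{-2})D$, and we are done.

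Now assume that the origin is not in the interior of $\conv S$. Since $D$ is the smallest
enclosing disk, we may rotate so that $\pm1\in S$ and $\Im s\geq0$ for all $s\in S$.
Choose $\beta>0$ with $\Im s\geq\beta$ for all $s\in S\setminus\{\pm1\}$. By Dirichlet's
theorem there is an even $q$ with $\delta:=\delta_q(S)\leq\beta/50$. Let $\eps$ be small,
and put $t=2\eps\delta/\beta\leq\eps/25$.

We apply the motion~\eqref{eq:place} to $G-it$. For $s\in S$, write
$s-it=\varrho e^{i\sigma}$. Then
\[
\varrho\leq1-t\Im s+t^2/2,\qquad |\varrho-1|\leq t,\qquad |e^{i\sigma}-s|\leq2t ,
\]
and so $|1-\varrho e^{-iq\sigma}|\leq|1-s^q|+3qt$. As $D\subset2W$, the gauge of $W$ at the
placed vertex is at most
\[
1-t\Im s+t^2/2+2\eps|1-s^q|+6q\eps t\leq1+t^2/2+6q\eps t\leq1+q\eps^2/4 .
\]
Here we used $s^q=1$ for $s=\pm1$, and $t\Im s\geq2\eps\delta$ for the other points
of~$S$. For small $\eps$, the remaining vertices of $G$ are placed in $W$. Hence
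$(1+q\eps^2/4)W$ is a keyhole. Its area is $\pi(1-q\eps^2)(1+q\eps^2/4)^2<\pi$, and it
tends to $D$ as $\eps\to0$.
\end{proof}

\section{An interpolation inequality for convex curves}

The error term in Lemma~\ref{lem:tangent} will be bounded by $Y$. In this section we
bound $Y$ in turn by a much weaker quantity, the $L^1$-norm of a primitive of~$f$. The
following lemma is a one-sided inequality of Gagliardo--Nirenberg type, proved by the
usual covering method.

\begin{lemma}\label{lem:gn}
Let $F$ be periodic with Lipschitz derivative. If $\|F\|_1\leq1$ and $F'''\geq-3$ in
the sense of distributions, then $Y(F')\leq C\|F\|_1$ with an absolute constant~$C$.
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{eq:interior}
\int_{\theta-r}^{\theta+r}|F|\leq r^4\quad\Longrightarrow\quad
|F'|\leq Cr^2\text{ and }|F''|\leq Cr\text{ a.e.\ on }[\theta-r/2,\theta+r/2].
\end{equation}
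Passing to $r^{-3}F(\theta+rx)$, we may assume $\theta=0$ and $r=1$. The function
$F''(x)+3x$ is nondecreasing. On $[-1/2,1/2]$ it therefore lies between its averages
against fixed smooth probability densities supported in $[-1,-1/2]$ and in $[1/2,1]$.
Integrating by parts twice shows that these averages are bounded. So $F''$ is bounded on
$[-1/2,1/2]$. A smooth average of $F'$ over this interval is bounded as well, and the
claim follows.

Let $r(\theta)$ be the largest $r\geq0$ with $\int_{\theta-r}^{\theta+r}|F|\geq r^4$.
Then $r(\theta)\leq1$, and~\eqref{eq:interior} applies to every $r>r(\theta)$. In
particular, $F'$ and $F''$ vanish at the points with $r(\theta)=0$. By Vitali's covering
lemma there are disjoint arcs, with centers $\theta_j$ and radii $r_j=r(\theta_j)>0$,
whose fivefold dilates cover the other points. Applying~\eqref{eq:interior} with
$r=10r_j$ gives $|F'|^{3/2}+|F''|^3\leq Cr_j^3$ on the $j$th dilate. Therefore
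$Y(F')\leq C\sum_j r_j^4\leq C\|F\|_1$.
\end{proof}

Fix a smooth even function $\varphi\colon\R\to[0,1]$ that equals one on $[-1,1]$ and
vanishes outside $[-2,2]$. For an integer $L\geq2$, let $P_L$ be the Fourier multiplier
$\varphi(\ell/L)$, and let $J_Lh$ be the primitive of $h-P_Lh$ with mean zero. Then
\begin{equation}\label{eq:dyadic}
J_L=\Delta_L+\Delta_{2L}+\Delta_{4L}+\cdots,
\end{equation}
where $\Delta_R$ is the multiplier $(\varphi(\ell/2R)-\varphi(\ell/R))/(i\ell)$. This
multiplier is supported in $R\leq|\ell|\leq4R$. It has the form $R^{-1}\psi(\ell/R)$ for a
fixed smooth function $\psi$ of compact support. By Poisson summation,
\begin{equation}\label{eq:bern}
\|\Delta_Rh\|_1\leq C\|h\|_1/R,\qquad\text{and hence}\qquad\|J_Lh\|_1\leq C\|h\|_1/L .
\end{equation}

\begin{lemma}\label{lem:split}
For every $L\geq2$ there are $\eta_L,C_L>0$ such that, if $\eta\leq\eta_L$, then
\[
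Y\leq C\|J_Lf\|_1+C_L\max_{|\ell|\leq2L}|\hat f(\ell)|^{3/2}.
\]
The constant $C$ is absolute.
\end{lemma}
\begin{proof}
Let $b=\max_{|\ell|\leq2L}|\hat f(\ell)|\leq\eta$. The trigonometric polynomial $P_Lf$ and
its first two derivatives are bounded by $C_Lb$. So $Y(P_Lf)\leq C_Lb^{3/2}$, and for small
$\eta$ the function $F=J_Lf$ satisfies the hypotheses of Lemma~\ref{lem:gn}. Now use
$Y\leq4\,Y(F')+4\,Y(P_Lf)$.
\end{proof}

\section{When the disk is optimal}\label{sec:optimal}

In this section we prove Theorem~\ref{thm:local}(b). The proof has two parts. First we show
that a keyhole of area at most $\pi$ nearly satisfies a system of linear difference
equations. Then we invert this system.

Let $S\subset\partial D$ be finite, with the origin in the interior of $\conv S$. We rotate so
that $1\in S$, and write $s=e^{i\sigma_s}$. A \emph{relation} is a vector $a\in\R^S$ with
$\sum_sa_ss=0$. Fix a basis $a^1,\dots,a^{|S|-2}$ of the space of relations, and put
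\[
d_k(\theta)=\sum_{s\in S}a^k_s\,f(\theta+\sigma_s),\qquad d=\sum_k\|d_k\|_1 .
\]
Constants in this section may depend on $S$ and on the basis.

\begin{lemma}\label{lem:relations}
If $K$ is a keyhole for $\conv S$ with $|K|\leq\pi$, and $\eta$ is small enough, then
$d\leq CY$.
\end{lemma}
\begin{proof}
Choose $\kappa>0$ with $\kappa D\subset\conv S$, and weights $\lambda_s>0$ with
$\sum\lambda_s=1$ and $\sum\lambda_ss=0$. Put $g=|f|+|f'|\leq\eta$. Fix $\theta$ such that
$f$ is differentiable at all points $\theta+\sigma_s$, and choose $c$ with
$c+e^{i\theta}S\subset K$. By Lemma~\ref{lem:tangent},
\[
r_s:=f(\theta+\sigma_s)+\dop c{e^{i\theta}s}\leq|c|\,g(\theta+\sigma_s)
\qquad\text{for all }s\in S.
\]
For some $s$ we have $\dop c{e^{i\theta}s}\geq\kappa|c|$. If $\eta\leq\kappa/2$, this
gives $|c|\leq(2/\kappa)\sum_s|f(\theta+\sigma_s)|$. Hence every $r_s$ is at most
\[
E(\theta):=\frac2\kappa\Bigl(\sum_s|f(\theta+\sigma_s)|\Bigr)
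\Bigl(\sum_sg(\theta+\sigma_s)\Bigr),
\]
and $\int E\leq CY$ by~\eqref{eq:Y}. Thus $|r_s|\leq2E(\theta)-r_s$. The vector $c$ drops
out of every relation, so
\[
|d_k(\theta)|=\Bigl|\sum_sa^k_sr_s\Bigr|\leq C\sum_s\lambda_s|r_s|
\leq C\Bigl(2E(\theta)-\sum_s\lambda_sf(\theta+\sigma_s)\Bigr).
\]
We integrate over $\theta$ and use $\int f\geq0$, which follows from~\eqref{eq:area}.
\end{proof}

\begin{lemma}\label{lem:divisors}
Let $0<\tau<1$ and $\gamma>0$, and assume $\delta_q(S)\geq\gamma q^{-\tau}$ for all $q\geq1$.
Then
\[
|\hat f(\ell)|\leq C(1+|\ell|)^\tau d\quad\text{for }\ell\neq\pm1,\qquad
\|J_Lf\|_1\leq CL^{\tau-1}d\quad\text{for }L\geq2,
\]
where $C$ also depends on $\tau$ and $\gamma$, but not on $\ell$ or $L$.
\end{lemma}
\begin{proof}
The set $\{s^2\mid s\in S\}$ has at least three elements. Otherwise Dirichlet's theorem
would give $\delta_{2q}(S)\leq C/q$ for infinitely many $q$, contrary to the hypothesis.

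Consider the torus $\T=\{x\in\mathbb C^S\mid|x_s|=1,\ x_1=1\}$ of dimension $n=|S|-1$. Put
$M_k(x)=\sum_sa^k_sx_s$ and $M=(M_k)_k$, and let $x^{(\ell)}=(s^\ell)_{s\in S}\in\T$. Then
\begin{equation}\label{eq:symbol}
\hat d_k(\ell)=M_k(x^{(\ell)})\,\hat f(\ell).
\end{equation}

We first locate the zeros of $M$. A complex vector $x$ satisfies $M(x)=0$ if and only if
$x_s=\alpha s+\beta\bar s$ for some $\alpha,\beta\in\mathbb C$. If also $x\in\T$, then
$\Re(\alpha\bar\beta s^2)$ does not depend on $s$. A line meets a circle in at most two
points, so $\alpha\beta=0$. Thus the zero set of $M$ in $\T$ is $Z=\{x^{(1)},x^{(-1)}\}$.

These zeros are nondegenerate. A tangent vector at $x^{(1)}$ has the form $(iy_ss)_s$ with
$y_s$ real and $y_1=0$. If $M$ annihilates it, then $iy_s=\alpha+\beta\bar s^2$. Taking real
parts gives $\beta=0$ as before, and so $y=0$. The point $x^{(-1)}$ is handled by conjugation.
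By compactness,
\begin{equation}\label{eq:nondeg}
|M(x)|\geq c_0\dist(x,Z)\qquad\text{for all }x\in\T .
\end{equation}
Since $\max_s|s^\ell-s^{\pm1}|\geq\frac12\delta_{|\ell\mp1|}(S)$, we also have
\begin{equation}\label{eq:dio}
\dist(x^{(\ell)},Z)\geq c_0(1+|\ell|)^{-\tau}\qquad\text{for }\ell\neq\pm1 .
\end{equation}
Together with~\eqref{eq:symbol}, this proves the first estimate.

For the second, take a smooth dyadic partition of unity $(\chi_r)$ on $\T\setminus Z$, where
$r=1,\frac12,\frac14,\dots$ Here $\chi_r$ is supported where $\dist(x,Z)$ is comparable
to~$r$, and its derivatives of order $j$ are $O(r^{-j})$. By~\eqref{eq:nondeg}, the function
$\chi_r\overline{M_k}/|M|^2$ has derivatives of order $j$ bounded by $O(r^{-1-j})$. Its support
has measure $O(r^n)$. Its Fourier coefficient at $\nu\in\mathbb Z^n$ is therefore
$O\bigl(r^{n-1}(1+r|\nu|)^{-n-1}\bigr)$, and the absolute values of these coefficients sum to
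$O(1/r)$.

Now fix $R\geq2$, and let $N_k$ be the sum of these functions over all
$r\geq c_0R^{-\tau}$, with $c_0$ small. The absolute values of the Fourier coefficients of
$N_k$ sum to $O(R^\tau)$. By~\eqref{eq:dio},
\[
\sum_kN_k(x^{(\ell)})M_k(x^{(\ell)})=1\qquad\text{for }R\leq|\ell|\leq4R .
\]
A character of $\T$ evaluated at $x^{(\ell)}$ has the form $e^{i\ell\sigma}$, which is the
multiplier of a translation. So the multiplier $\ell\mapsto N_k(x^{(\ell)})$ defines an
operator $T_k$ of norm $O(R^\tau)$ on $L^1$. By~\eqref{eq:symbol} we have
$\Delta_Rf=\sum_k\Delta_RT_kd_k$, and~\eqref{eq:bern} gives
$\|\Delta_Rf\|_1\leq CR^{\tau-1}d$. Since $\tau<1$, we can sum these bounds
in~\eqref{eq:dyadic}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Under the hypothesis of Lemma~\ref{lem:divisors}, there is $\eps>0$ such that every keyhole
for $\conv S$ that has area at most $\pi$ and is within Hausdorff distance $\eps$ of $D$ is a
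translate of~$D$. For fixed $\tau$ and $\gamma$, the same $\eps$ works for all such $S$ in a
compact family of acute triangles.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:relations} and~\ref{lem:divisors}, together with~\eqref{eq:area}, give
$\|J_Lf\|_1\leq CL^{\tau-1}Y$ and $|\hat f(\ell)|\leq C_LY$ for $|\ell|\leq2L$. By
Lemma~\ref{lem:split} and~\eqref{eq:Y},
\[
Y\leq CL^{\tau-1}Y+C_LY^{3/2}\leq\bigl(CL^{\tau-1}+C_L\eta^{3/4}\bigr)Y .
\]
We first choose $L$ large and then $\eta$ small, so that the last factor is less than one.
Then $Y=0$, and so $K=D$.

For an acute triangle, we can take $(\lambda_s)$ as the basis of the relations. It depends
continuously on $S$, as do $\kappa$, the map $M$ and its two nondegenerate zeros. All constants
above are therefore uniform on compact families.
\end{proof}

To prove Theorem~\ref{thm:local}(b), choose $\tau$ with $\omega(S)<\tau<1$. No $\delta_q(S)$
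vanishes, since otherwise $\omega(S)=\infty$. So $\delta_q(S)\geq\gamma q^{-\tau}$ holds for
some $\gamma>0$ and all $q$. Every keyhole for $G$ is a keyhole for $\conv S$, and
Lemma~\ref{lem:rigid} applies. Note that this argument works for any oval $G$ with
$S\subset G\subset D$.

\section{Inscribed polygons and exact computation}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
If $G$ has a keyhole $K$ with $|K|<\pi$, then for small $t$ the oval $K+tD$ has area less
than $\pi$ and is a keyhole for all figures near~$G$. So $\mathcal D_m$ is closed. Tuples of
roots of unity are dense in $(\partial D)^m$, and each has $\delta_q=0$ for some $q\geq2$. By
Lemma~\ref{lem:resonant}, none of them belongs to $\mathcal D_m$. Hence $\mathcal D_m$ is
nowhere dense.

For a fixed $q$, a random triple $S$ satisfies $\delta_q(S)<\gamma q^{-2/3}$ with probability
$O(\gamma^2q^{-4/3})$. This is summable in $q$. For small $\gamma$ there is thus a compact
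family $\mathcal T$ of acute triples, of probability $\alpha>0$, such that
$\delta_q(S)\geq\gamma q^{-2/3}$ for all $S\in\mathcal T$ and all~$q$. Take $\eps$ from
Lemma~\ref{lem:rigid} for this family, and $\eps'$ from Lemma~\ref{lem:near}.

Let $G$ be the convex hull of $m$ random points. With probability at least
$1-(1-\alpha)^{\lfloor m/3\rfloor}$, three of the points form a triple in $\mathcal T$.
Divide the circle into a fixed number of equal arcs, so short that $G\supset(1-\eps')D$
whenever every arc contains a point. The probability that some arc is empty is exponentially
small in $m$.

Suppose both good events occur, and let $K$ be a keyhole for $G$ with $|K|\leq\pi$. After a
translation, $K$ contains $(1-\eps')D$, so it is within distance $\eps$ of $D$. It is also a
keyhole for a triangle in $\mathcal T$. By Lemma~\ref{lem:rigid}, it is a translate of~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ram}]
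An algorithm that computes $A(G)$ can compare it with $\pi$, so it suffices to treat the
decision problem. Record in a computation path the outcome of each comparison and the value of
each floor operation. There are countably many finite paths, and the inputs that follow a given
path form a semialgebraic subset of $(\partial D)^m$. If an algorithm existed, then
$\mathcal D_m$ would be a countable union of semialgebraic sets, up to the null set of tuples
with a repeated point. For large $m$ it has positive measure, so one of these sets has positive
measure. But a semialgebraic subset of $(\partial D)^m$ of positive measure has interior
points. This contradicts Theorem~\ref{thm:cantor}.
\end{proof}

\section{Regular polygons}

In this section we prove Theorem~\ref{thm:regular}. Let the vertices of $G_m$ be
$e^{i\sigma_j}$ with $\sigma_j=2\pi j/m$. By~\eqref{eq:place}, the oval $W$ with $q=m$ and
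$\eps=m^{-2}$ is a keyhole for $G_m$. Hence $A(G_m)\leq\pi(1-m^{-3})$.

For the lower bound, let $K$ be any keyhole for $G_m$ with $|K|\leq\pi$ and centroid at the
origin. By Lemma~\ref{lem:near}, we have $\eta\to0$ as $m\to\infty$, uniformly in $K$. We assume
that $m$ is large. All constants below are independent of $m$ and~$K$.

\begin{lemma}\label{lem:regular}
We have $Y\leq Cm^{-3}$, and $|\hat f(\ell)|\leq Cm^{-3}$ whenever
$\ell\not\equiv\pm1\pmod m$. Moreover,
\[
\pi-|K|\leq\frac{4\pi}{m^3}\sum_{k\geq1}\frac{|\hat\mu(km+1)|^2}{k^3}+o(m^{-3}).
\]
\end{lemma}
\begin{proof}
Let $c(\theta)$ be the shortest vector with $c(\theta)+e^{i\theta}G_m\subset K$. This function
is measurable and has period $2\pi/m$. With $u=e^{i\theta}$, put
\[
r=f+\Re(c\bar u),\qquad E=f\Re(c\bar u)+f'\Im(c\bar u).
\]
Lemma~\ref{lem:tangent} says that $r\leq-E$ almost everywhere, and we have $|E|\leq\eta|c|$.

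For at least $m/4$ indices $j$ we have
$\dop{c(\theta)}{e^{i(\theta+\sigma_j)}}\geq|c(\theta)|/2$. For these indices, the inequality
$r\leq\eta|c|$ at $\theta+\sigma_j$ gives $|c(\theta)|\leq4|f(\theta+\sigma_j)|$. Hence
$|c(\theta)|\leq\frac{16}m\sum_j|f(\theta+\sigma_j)|$, and so $\|c\|_t\leq16\|f\|_t$ for all
$t\geq1$. By~\eqref{eq:Y}, it follows that $\|E\|_1\leq CY$. The periodicity of $c$ gives
$\int c\bar u=0$, so by~\eqref{eq:area}
\begin{equation}\label{eq:deficit}
0\leq\pi-|K|\leq\int f=\int r\leq-\int E .
\end{equation}
Since $\int r\geq0$ and $r\leq|E|$, we get $\|r\|_1\leq2\|E\|_1\leq CY$.

Let $\Pi h(\theta)=\frac1m\sum_jh(\theta+\sigma_j)e^{i\sigma_j}$. This is the projection onto
the frequencies congruent to $-1$ modulo $m$, and it is a contraction on $L^1$. Put
$z=-2\Pi f$. All frequencies of $c\bar u$ are congruent to $-1$, so $z=c\bar u-2\Pi r$. The
function $g=f+\Re z$ is obtained from $f$ by removing the frequencies congruent to $\pm1$, and
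\begin{equation}\label{eq:proj}
\|z-c\bar u\|_1\leq CY,\qquad\|g\|_1\leq CY .
\end{equation}
In particular, $|\hat f(\ell)|\leq CY$ for $\ell\not\equiv\pm1$.

For $\ell\neq0$ we have $\hat\mu(\ell)=(1-\ell^2)\hat f(\ell)$, and
$|\hat\mu(\ell)|\leq\hat\mu(0)\leq2$ because $\mu$ is nonnegative. The operator $J_L$
annihilates the frequencies $\pm1$. Therefore
\[
\|J_L\Re z\|_1\leq C\sum_{k\neq0}|km-1|^{-3}\leq Cm^{-3}.
\]
For $m>2L+1$, Lemma~\ref{lem:split} with~\eqref{eq:area},~\eqref{eq:bern}
and~\eqref{eq:proj} now gives
\[
Y\leq Cm^{-3}+CY/L+C_LY^{3/2}.
\]
We fix a large $L$. As $Y\to0$, we obtain $Y\leq Cm^{-3}$ for large $m$. This proves the first
two claims.

It remains to evaluate $\int E$. The first term of $E$ contributes at most
$\|f\|_2\|c\|_2\leq C\eta^{1/2}Y$ in absolute value. In the second term, replacing $c\bar u$ by
$z$ changes the integral by at most $C\eta Y$. Both errors are $o(m^{-3})$. Since $g'$ and
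$\Im z$ have no frequency in common,
\[
\int f'\Im z=-\int\Re z'\,\Im z=\pi\sum_\ell\ell\,|\hat z(\ell)|^2
\geq-4\pi\sum_{k\geq0}(km+1)\,|\hat f(km+1)|^2 .
\]
The term $k=0$ is $O(Y^2)$ by~\eqref{eq:area}. For $k\geq1$ we use
\[
(km+1)|\hat f(km+1)|^2=\frac{km+1}{(km)^2(km+2)^2}\,|\hat\mu(km+1)|^2
\leq\frac{|\hat\mu(km+1)|^2}{(km)^3}.
\]
The last claim now follows from~\eqref{eq:deficit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Consider any sequence of such keyholes with $m\to\infty$. Push $\mu/2\pi$ forward to the
two-dimensional torus by $\theta\mapsto(\theta,m\theta)$. The resulting measure is nonnegative,
and its Fourier coefficient at $(j,k)$ is $\hat\mu(j+km)$. Along a subsequence, these measures
converge weakly to a probability measure $\nu$.

Fix $(j,k)\neq(0,0)$ with $j\neq\pm1$. By Lemma~\ref{lem:regular}, we have
$\hat\mu(j+km)=O(m^2\cdot m^{-3})$, so $\hat\nu(j,k)=0$. Put $a_k=\hat\nu(1,k)$. Convolving
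$\nu$ with a Fej\'er kernel in the second variable shows that
\[
1+2\Re\Bigl(e^{i\theta}\sum_{|k|<N}\bigl(1-|k|/N\bigr)a_ke^{ik\phi}\Bigr)\geq0
\qquad\text{for all }\theta,\phi\text{ and }N.
\]
The sum therefore has modulus at most $1/2$, and Parseval's identity gives
$\sum_k|a_k|^2\leq1/4$. By Lemma~\ref{lem:regular} and dominated convergence, along the
subsequence we have
\[
\limsup m^3(\pi-|K|)\leq4\pi\sum_{k\geq1}|a_k|^2/k^3\leq\pi .\qedhere
\]
\end{proof}

\section{Higher dimensions}\label{sec:space}

Keyholes in $\R^n$ are defined using all rotations $\rho\in SO(n)$, and local optimality of
the unit ball $B$ refers to volume. A \emph{rotor} in a simplex is a convex body that, in every
orientation, has a translate inside the simplex touching all facets.

\begin{theorem}\label{thm:space}
Let $n\geq3$. Let $G\subset B$ be a convex body containing unit vectors $v_0,\dots,v_n$ whose
convex hull has the origin in its interior. Assume that the simplex
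$\Sigma=\{x\mid\dop x{v_i}\leq1\text{ for all }i\}$ has no rotor other than a ball. Then $B$
is strictly locally optimal for~$G$.
\end{theorem}

By Schneider's classification of rotors~\cite{schneider}, the only simplex in $\R^n$, for
$n\geq3$, that has a non-spherical rotor is the regular one. So the hypothesis excludes a single
shape. The proof of Lemma~\ref{lem:near} works in $\R^n$, and therefore $B$ is the unique
smallest keyhole for every $G$ that contains the given $v_i$ and is close enough to~$B$.

\begin{proof}
Write $\sum\lambda_iv_i=0$ with $\lambda_i>0$ and $\sum\lambda_i=1$. For a function $h$ on the
unit sphere, put $\Lambda h(\rho)=\sum_i\lambda_ih(\rho v_i)$. We use the invariant probability
measures on the sphere and on $SO(n)$.

Let $K$ be a keyhole near $B$, of volume at most that of $B$, with centroid at the origin. Let
$1+f$ be its gauge on the sphere. Choose $\eta$ so that $|f|\leq\eta$ and every subgradient of
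the gauge at a unit vector $v$ is within $\eta$ of $v$. We can take $\eta\to0$ as $K\to B$. As
in~\eqref{eq:area}, the mean of $f$ is nonnegative, and the component of $f$ of degree one is
$O(\eta\|f\|_1)$.

If $c+\rho G\subset K$, then convexity of the gauge gives
$f(\rho v_i)+\dop c{\rho v_i}\leq\eta|c|$ for all $i$. As in Lemma~\ref{lem:relations}, it
follows that $|c|\leq C\sum_i|f(\rho v_i)|$, and hence
$\Lambda f(\rho)\leq C\eta\sum_i|f(\rho v_i)|$. Since $\Lambda f$ has nonnegative mean,
$\|\Lambda f\|_1\leq C\eta\|f\|_1$.

Suppose the theorem fails. Normalizing $f$ along a sequence of counterexamples, we get functions
$h_j$ with $\|h_j\|_1=1$ and $\|\Lambda h_j\|_1\to0$, whose components of degree one tend to
zero. Averaging $\Lambda h_j(\rho)$ over the rotations with $\rho v_0=x$ shows that
$(\lambda_0+T)h_j\to0$ in $L^1$. Here
\[
T=\sum_{i\geq1}\lambda_iT_{t_i},\qquad t_i=\dop{v_0}{v_i}\in(-1,1),
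\]
and $T_th(x)$ is the mean of $h$ over the unit vectors $y$ with $\dop xy=t$.

For $n\geq3$, a product $T_tT_{t'}$ is a spherical convolution with an integrable function.
Indeed, after two steps the inner product with the starting point is
$tt'+\sqrt{(1-t^2)(1-t'^2)}\,\xi$, where $\xi$ is a coordinate of a uniform point of $S^{n-2}$,
and $\xi$ has a density. Thus $T^2$ is compact on $L^1$. Since $(\lambda_0^2-T^2)h_j\to0$, a
subsequence of $(h_j)$ converges in $L^1$ to a function $h\neq0$ with $\Lambda h=0$. This
function has no component of degree zero or one.

The kernel of $\Lambda$ is closed and invariant under rotations, so it contains the harmonic
components of $h$. We obtain a spherical harmonic $H\neq0$ of degree at least two with
$\Lambda H=0$. For small $t>0$, the function $1+tH$ is the support function of a convex body
that is not a ball. The identity $\sum_i\lambda_i(1+tH(\rho v_i))=1$ for all $\rho$ says that
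this body is a rotor in $\Sigma$, a contradiction.
\end{proof}

\section{Conclusions}

The keyhole theorem for perimeter has no simple analogue for area. The disk is optimal for most
inscribed polygons with many vertices, but an arbitrarily small motion of the vertices destroys
its optimality. The threshold in Theorem~\ref{thm:local} has a simple source. A perturbation of
frequency $q$ and amplitude $\eps$ saves area of order $q\eps^2$ and costs area of order
$\eps\delta_q$, while convexity limits $\eps$ to order $q^{-2}$.

Several questions are not settled here. Theorem~\ref{thm:local} leaves out the case
$\omega(S)=1$ with the origin in the interior of $\conv S$. Our proofs of global optimality
apply only to figures close to the disk, and we do not know whether the circumdisk is a smallest
keyhole for some triangle. In particular, we have no explicit value of $m$ in
Theorem~\ref{thm:ram}. That theorem concerns exact computation with real inputs, and it does not
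rule out approximation algorithms. Finally, Theorem~\ref{thm:regular} is asymptotic and does not
determine the smallest keyhole for a fixed polygon such as the square.

\begin{thebibliography}{99}

\bibitem{ahn}
H.-K. Ahn, S.~W. Bae, O.~Cheong, J.~Gudmundsson, T.~Tokuyama, and A.~Vigneron.
A generalization of the convex Kakeya problem.
\emph{Algorithmica}, 70:152--170, 2014. arXiv:1209.2171.

\bibitem{reverse}
S.~W. Bae, S.~Cabello, O.~Cheong, Y.~Choi, F.~Stehn, and S.~D. Yoon.
The reverse Kakeya problem.
\emph{Adv. Geom.}, 21:75--84, 2021.

\bibitem{bc}
K.~Bezdek and R.~Connelly.
The minimum mean width translation cover for sets of diameter one.
\emph{Beitr\"age Algebra Geom.}, 39:473--479, 1998.

\bibitem{inverse}
S.~Cabello, O.~Cheong, and M.~G. Dobbins.
The inverse Kakeya problem. arXiv:1912.08477.

\bibitem{goldberg}
M.~Goldberg.
Rotors in polygons and polyhedra.
\emph{Math. Comp.}, 14:229--239, 1960.

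\bibitem{janzer}
B.~Janzer.
Rotation inside convex Kakeya sets. arXiv:2209.09728.

\bibitem{jarnik}
V.~Jarn\'ik.
\"Uber die simultanen diophantischen Approximationen.
\emph{Math. Z.}, 33:505--543, 1931.

\bibitem{jung}
M.~K. Jung, S.~D. Yoon, H.-K. Ahn, and T.~Tokuyama.
Universal convex covering problems under translation and discrete rotations.
arXiv:2211.14807.

\bibitem{kakeya}
S.~Kakeya.
Some problems on maxima and minima regarding ovals.
\emph{Tohoku Science Reports}, 6:71--88, 1917.

\bibitem{kallus}
Y.~Kallus.
The 3-ball is a local pessimum for packing.
\emph{Adv. Math.}, 264:355--370, 2014.

\bibitem{megiddo}
N.~Megiddo.
Linear-time algorithms for linear programming in $\R^3$ and related problems.
\emph{SIAM J. Comput.}, 12:759--776, 1983.

\bibitem{pal}
J.~P\'al.
Ein Minimumproblem f\"ur Ovale.
\emph{Math. Ann.}, 83:311--319, 1921.

\bibitem{schneider}
R.~Schneider.
Gleitk\"orper in konvexen Polytopen.
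\emph{J. Reine Angew. Math.}, 248:193--220, 1971.

\end{thebibliography}

\end{document}
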